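# Odd Parity Line Nodes without a Zone Face

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a periodic nonmagnetic crystal with spin-orbit coupling, a time reversal invariant odd parity state has protected line nodes only on a zone face normal to a twofold screw axis. It is shown here that neither the screw axis nor the zone face is needed in an incommensurate crystal. If the modulation changes sign under a twofold rotation about its wavevector $q$, the role of the zone face passes to the planes $k_z=nq/2$ with $n$ odd, which are dense in the zone. The nodes are proved to exist for finite pairing strength and any number of bands, and are located explicitly for weak modulation. In particular, a transverse modulation can give the Balian-Werthamer state arbitrarily many line nodes.

---

Low temperature power laws are often the main evidence on the symmetry of a superconductor, so it matters which order parameters can have line nodes. Blount showed that with spin-orbit coupling, a general odd parity order parameter has none [1]. Norman found an exception for the hexagonal close packed lattice [2]. There, the three odd parity representations that change sign under the mirror $\sigma_h$ (the "odd z" representations $A_{1u}$, $A_{2u}$, $E_{2u}$) vanish on the face $k_z=\pi/c$. In this paper, these line nodes are shown to be one case of a result that needs no periodicity along c. The main example is a symmorphic lattice with an incommensurate modulation, such as a frozen transverse phonon. Such a crystal can have an exact inversion center and no mirror plane or screw axis. Its odd z states can nevertheless have stable line nodes, even when the Fermi surface is far from every zone face.

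Only mean field Hamiltonians of finite range are treated, and the symmetry of the order parameter is taken as given. The mechanism can be seen with basis functions. The $A_{1u}$ function $k_x\hat{\bf x}+k_y\hat{\bf y}+k_z\hat{\bf z}$ [3] survives at $k_z=0$ because each Kramers doublet there contains both mirror eigenvalues. A modulation along c creates new doublets, made of standing waves with $k_z=\pm q/2$. If the modulation is odd under the twofold rotation, the two members of such a doublet turn out to have the same mirror eigenvalue, so they cannot form an odd z pair. This is only a guide, since $k_z$ is no longer conserved, and the proofs below do not rely on it.

The periodic problem is by now settled. Norman's result was extended to general twofold screw axes [4] and given a topological form [5]. Interband pairing was found to close the lines into loops, which collapse at a finite pairing strength [6,7]. Magnetic groups have been included, and complete tables are available [8]. All of this work assumes a three dimensional space group. For aperiodic crystals, band sticking in the normal state was studied by König and Mermin [9], and point nodes of layered quasicrystals by Hori *et al.* [10]. I know of no earlier counterpart of Norman's nodes in this setting.

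To begin, label the layers by integers $z$, with finitely many spin-orbitals per cell. The in-plane momentum $k$ is conserved, and the states with a given $k$ will be called a column. The Bogoliubov-de Gennes Hamiltonian of a column is

$$
H(k)=\begin{pmatrix}h&D\\ D^\dagger&-h\end{pmatrix},\qquad Th(k)T^{-1}=h(-k),\qquad TD(k)T^{-1}=D(-k)^\dagger . \tag{1}
$$

Here $T$ is time reversal, $h$ includes spin-orbit coupling and the chemical potential, and the last relation is Fermi statistics. The gap operator $D$ contains all intraband and interband pairs, and may break time reversal. Both $h$ and $D$ are smooth in $k$.

Write $\sigma_h=iM$, where $(M\psi)(z)=m\psi(-z)$ and $m^2=1$. Since $T$ anticommutes with $m$, ${\rm tr}\,m=0$. For an odd z state, $MDM=-D$, so $H$ commutes with $\tilde M=M\tau_z$, where $\tau_i$ are Pauli matrices in particle-hole space. The operator $C=i\tau_yT$ commutes with $\tilde M$ and takes $H(k)$ to $-H(-k)$.

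Let $Z$ be the set of $k$ for which zero is in the spectrum of $H(k)$. The state will be said to have *line nodes* if, for some $k_*$, every path from $k_*$ to $-k_*$ meets $Z$. Point nodes cannot do this.

Consider first a periodic crystal. On the zone face, $h$ splits into blocks $h_\pm$ with $M=\pm1$. These have a common size $N$, since $T$ exchanges them. Let $e_j^\pm$ be their eigenvalues in increasing order.

**(A)** *If $e_j^+e_j^-<-\|D\|^2$ for some $j$ at some point $k_*$ of the face, then an odd z state has line nodes on the face.*

To see this, take the sector $\tilde M=1$, which contains the particles of $h_+$ and the holes of $h_-$. Suppose $e_j^+>0>e_j^-$ (the other case is the same with signs reversed). The particle levels $j,\dots,N$ and the hole levels $1,\dots,j$ span $N+1$ dimensions. On this subspace,

$$
\langle\psi,H\psi\rangle\ \ge\ a\|\psi_1\|^2+b\|\psi_2\|^2-2\|D\|\,\|\psi_1\|\,\|\psi_2\| , \tag{2}
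$$

where $a=e_j^+$, $b=-e_j^-$, and $\psi_{1,2}$ are the particle and hole parts. The right side is positive definite when $\|D\|^2<ab$. The $N$th of the $2N$ eigenvalues of the sector is therefore positive at $k_*$. By $C$ it is negative at $-k_*$, so it vanishes on every path between them.

Normal to a screw axis, spin-orbit coupling separates $e_j^+$ from $e_j^-$, and (A) gives Norman's nodes. It also extends to any number of bands the threshold found in Ref. 7 for a two-band model.

The next step is to replace this level counting by an index that does not use Bloch's theorem along c. Take any stacking with a mirror plane at $z=0$. Let $G$ be a Hermitian operator that commutes with $M$ and has a gap at zero, and let $F$ project onto its negative spectrum. The operators used below have bounded commutators of every order with $z$. This property passes to the resolvent and hence to $F$, so $F(z,z')$ falls off faster than any power of $|z-z'|$.

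Put $X={\rm sgn}\,z$, and let $Y=FXF$ act on the range of $F$. The matrix elements of $[X,F]$ are summable, so

$$
F-Y^2=F(1-X^2)F+FX(1-F)XF
$$

is of trace class. Thus $Y$ has only discrete eigenvalues in $(-1,1)$. Since $M$ anticommutes with $Y$, the integer

$$
\nu(G)={\rm tr}\,(M|_{\ker Y}) \tag{3}
$$

is the Fredholm index of $Y$ as a map from $M=1$ to $M=-1$. It cannot change under continuous deformations that preserve the gap and the mirror. Also, $\nu\equiv\dim\ker Y$ mod 2. Related constructions are known for inversion symmetric insulators [11].

A more explicit formula will be needed. Because $M$ exchanges the eigenspaces of $Y$ with eigenvalues $\pm y$, one has $\nu={\rm Tr}\,M(F-Y^2)$. The sum of the diagonal elements of $MY^2$ is $\sum_{z,z'}{\rm tr}\,(MY)(z,z')Y(z',z)$. This converges absolutely, since the factors decay in $|z+z'|$ and $|z-z'|$ respectively. It therefore equals the diagonal sum of $YMY=-MY^2$, and so is zero. Hence

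$$
\nu(G)=\sum_z{\rm tr}\,[m\,F(-z,z)] . \tag{4}
$$

As ${\rm tr}\,m=0$, it follows that $\nu(-G)=-\nu(G)$.

Let $I(k)$ be this index for $H(k)$, with $\tilde M$ in place of $M$. It is locally constant outside $Z$, and $C$ gives $I(-k)=-I(k)$. *A single gapped column with $I\neq0$ therefore forces line nodes.* These are stable against all small perturbations that keep the mirror. If an inversion center lies on the mirror plane, then inversion gives $I(-k)=I(k)$, so $I=0$. This is the form Blount's theorem takes here.

For $D=0$, Eq. (4) gives $I=2\nu(h)$. Suppose now that $h$ has no spectrum in $(-b,a)$, where $a,b>0$. Equation (2) then holds on the subspace of particles above the Fermi level and holes below it. If $\|D\|^2<ab$, then $H$ is uniformly positive on this subspace and, in the same way, uniformly negative on its complement. Thus $H$ is invertible, and it stays so as $D$ is scaled to zero. Consequently,

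$$
I=2\nu(h)\qquad\text{for}\qquad\|D\|^2<ab . \tag{5}
$$

Now turn to incommensurate crystals. Here $h$ and $D$ depend smoothly on a phase $\theta$, with

$$
h_\theta(z+1,z'+1)=h_{\theta+q}(z,z')
$$

and likewise for $D$, where $q/2\pi$ is irrational. The phases $\theta+jq$ are dense and give unitarily equivalent operators, so the spectrum and $Z$ do not depend on $\theta$. The symmetries assumed are

$$
\begin{aligned}
Mh_\theta M&=h_{-\theta}, & C_2h_\theta(k)C_2^{-1}&=h_{\theta+\pi}(-k),\\
MD_\theta M&=-D_{-\theta}, & C_2D_\theta(k)C_2^{-1}&=D_{\theta+\pi}(-k),
\end{aligned} \tag{6}
$$

where $C_2$ is the twofold rotation about c. This is the superspace group $P2/m(00\gamma)s0$ [12], which is the symmetry of a transverse displacement proportional to $\cos(\theta+qz)$.

Inversion takes $\theta$ to $\pi-\theta$. The crystal with $\theta=\pi/2$ thus has an exact inversion center, about which $D$ is exactly odd. Since $q/\pi$ is irrational, Eq. (6) gives that crystal no mirror plane and no rotation or screw axis. The crystal with $\theta=0$, though, has the same spectrum and does have a mirror plane. All indices below are evaluated at $\theta=0$.

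Two antiunitary operators that preserve $k$ will be used. The first, $\Omega=C_2T$, acts within each layer, squares to $1$, anticommutes with $M$, and takes $h_\theta$ to $h_{\theta+\pi}$. The second, $A=M\Omega$, is inversion times time reversal up to a phase. It has $A^2=-1$, anticommutes with $M$, and takes $h_\theta$ to $h_{\pi-\theta}$.

For a modulation of arbitrary strength, the nodes follow from the electron count alone.

**(B)** *Suppose that in some column, $h$ has no spectrum in $(-b,a)$, with $a,b>0$. The number of electrons per layer in that column then has the form*

$$
\rho=\text{integer}+nq/\pi
$$

*for a unique integer $n$, and $\nu(h)\equiv n$ mod 2. If $n$ is odd, every odd z state with $\|D\|^2<ab$ in that column has line nodes.*

The form of $\rho$ is a case of gap labeling, and $2n$ is, up to sign, the charge pumped in one cycle of $\theta$ [13]. The new point is that this charge mod 4 fixes the parity of the mirror index.

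For the proof, construct $F_\theta$ and $Y_\theta$ from $h_\theta$, and define

$$
u(\theta)=\det\left(-e^{i\pi Y_\theta}\right)=\prod_{|y|<1}\left(-e^{i\pi y}\right),
$$

where the product runs over the eigenvalues of $Y_\theta$. The operator $-e^{i\pi Y}-1$ is $F-Y^2$ times an entire function of $Y$. Since $F-Y^2$ is continuous in trace norm, $u$ is well defined and continuous. Write $u=e^{2\pi i\phi}$ with $\phi$ real and continuous. There are four constraints on $\phi$.

First, $Y_\theta$ and $Y_{\theta+\pi}$ are related by $\Omega$ and have the same eigenvalues. Thus $\phi(\theta+\pi)=\phi(\theta)-n$ for some integer $n$.

Second, translation by one layer takes $Y_{\theta+q}$ to $F_\theta X'F_\theta$, where $X'={\rm sgn}(z-1)$. The difference $X-X'$ is the projection onto layers 0 and 1. Along the straight line from $X$ to $X'$, the derivative of $\ln u$ is $i\pi\,{\rm Tr}\,F(X'-X)F$. With $r(\theta)={\rm tr}\,F_\theta(0,0)$, this gives

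$$
\phi(\theta+q)-\phi(\theta)+\tfrac12\left[r(\theta)+r(\theta+q)\right]=\text{a fixed integer}.
$$

The average of $r$ over $\theta$ is $\rho$, and $\phi+n\theta/\pi$ is periodic. Averaging therefore shows that $\rho-nq/\pi$ is an integer. The value of $n$ is unique because $q/\pi$ is irrational.

Third, $M$ takes $Y_\theta$ to $-Y_{-\theta}$, so $u(-\theta)=u(\theta)^*$ and $\phi(\theta)+\phi(-\theta)=2\phi(0)$. At $\theta=0$ the nonzero eigenvalues cancel in pairs, leaving $u(0)=(-1)^{\dim\ker Y}=(-1)^{\nu}$.

Fourth, at $\theta=\pi/2$ the operator $A$ anticommutes with $Y$. The nonzero eigenvalues again cancel, and the kernel has even dimension by Kramers' theorem. Thus $\phi(\pi/2)$ is an integer.

The first and third constraints give $2\phi(0)=2\phi(\pi/2)+n$. By the fourth, $u(0)=(-1)^n$, and so $\nu\equiv n$ mod 2. Together with Eq. (5), this proves (B).

The case of a weak modulation can be worked out further, and other Fermi surface sheets may then cross the column. Let

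$$
h=h^0+\epsilon V_\theta,\qquad D=\epsilon D^0+O(\epsilon^2),
$$

where $h^0$ and $D^0$ have the period of the basic lattice, $V$ averages to zero over $\theta$, and Eq. (6) holds term by term. Denote the momentum along c by $\kappa$. Then $V=\sum_{l\ne0}V_l$, where $V_l$ shifts $\kappa$ by $lq$ and $\sum_l\|V_l\|<\infty$.

Suppose the column $k_*$ meets the Fermi surface of $h^0$ at $\pm\kappa_0,\dots,\pm\kappa_p$, each point carrying one Kramers doublet with nonzero velocity along c. Assume that

- $2\kappa_0\equiv nq$ mod $2\pi$, with $n$ odd;
- apart from $\pm2\kappa_0$, no difference of two distinct Fermi points is a multiple of $q$ mod $2\pi$;
- $D^0$ is invertible on the doublets at $\kappa_1,\dots,\kappa_p$.

The planes defined by the first condition are dense, so any sheet that is not itself a plane normal to c meets infinitely many of them. The other two conditions are generic.

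Restrict $V_n+V_{-n}$ to the four states at $\pm\kappa_0$. It commutes with $M$, and both operators exchange the two doublets. Their product is therefore Hermitian and acts within each doublet. Now $A$ preserves $\kappa$, reverses $M$, and multiplies $V_l$ by $(-1)^l$. For odd $n$, the product thus commutes with $A$, and by Kramers' theorem it is a real number. That is,

$$
V_n+V_{-n}=wM\qquad\text{on these four states.} \tag{7}
$$

The number $w$ is linear in $V$. The allowed term $f(k)\,m\cos n(\theta+qz)$, with $f$ real and odd, contributes $f(k_*)/2$ to it. Hence $w\neq0$ for a generic modulation, provided $k_*$ is not a time reversal invariant point.

Let $d_1,d_2$ be the singular values of $D^0$ on the doublet at $\kappa_0$. For a unitary state, both equal the length of the d vector. For a nearby column $k=k_*+\epsilon x$, let $\xi=x\cdot\nabla_ke$, where $e$ is the band energy and the gradient is taken at $(k_*,\kappa_0)$.

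**(C)** *Suppose $\xi^2+d_i^2\ne w^2$ for $i=1,2$, and either $|\xi|<|w|$ or $d_1d_2\neq0$. Then for small $\epsilon$ the column $k_*+\epsilon x$ has a gap of order $\epsilon$, and*

$$
I=-{\rm sgn}(w)\times\#\{i:\ \xi^2+d_i^2<w^2\}. \tag{8}
$$

*This holds uniformly on compact sets of such $x$.*

The proof deforms $H$ to an operator $H'$ that can be diagonalized. To form $H'$, drop the $O(\epsilon^2)$ term of $D$. From $V$, keep only the coupling of $\kappa_0+s$ to $-\kappa_0+s$, multiplied by a smooth even cutoff that equals 1 near $s=0$. The cutoff is taken narrow enough to exclude $0$, $\pi$, and the other Fermi points. Then $H'$ commutes with $\tilde M$, and is a family of finite matrices depending smoothly on momentum.

Let $\Pi$ project onto the particle and hole doublets of $h^0(k_*)$ lying within $\eta$ of a Fermi point. Use $M$ to identify the doublets at $\pm\kappa_0$, and let the Pauli matrices $\lambda_i$ act on this two-valued label, so that $M=\lambda_x$ at $s=0$. Since $D^0$ is odd z, it is proportional to $\lambda_z$. It can be made diagonal by rotating the particle and hole pseudo-spins separately. Up to errors $O(s^2+\epsilon^2)$, the resonant block of $\Pi H'\Pi$ then consists of two copies of

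$$
K(s)=\left[vs\lambda_z+\epsilon(\xi+w\lambda_x)\right]\tau_z+\epsilon d\,\lambda_z\tau_x ,
$$

with $d=d_1$ and $d=d_2$. Here $v$ is the velocity along c. Since $K$ anticommutes with $\tau_y$,

$$
|\det K|=\left|\epsilon^2(\xi^2-w^2)-(vs+i\epsilon d)^2\right|^2 .
$$

By the hypotheses of (C), this vanishes only at $s=\epsilon=0$. By homogeneity, the singular values of $K$ are at least $g(|s|+\epsilon)$ for some $g>0$. The same bound holds near the other Fermi points, where the kinetic term anticommutes with an invertible pairing term. For small $\eta$ and $\epsilon$, the errors are negligible in comparison, and $\Pi H'\Pi$ has a gap of at least $g\epsilon/2$.

Now let $H_t=(1-t)H+tH'$. By the second assumption and the irrationality of $q/2\pi$, any fixed harmonic of $V$ drops out of $\Pi(H-H')\Pi$ once $\eta$ is small enough. Since $\sum_l\|V_l\|$ converges, $\eta$ can be fixed so that the remaining harmonics have total norm below $g/8$. For small $\epsilon$, the block $\Pi H_t\Pi$ then has a gap of at least $g\epsilon/4$. The complementary block has a gap of order one, and the coupling between the blocks is $O(\epsilon)$. Eliminating the complementary block changes $\Pi H_t\Pi$ only by $O(\epsilon^2)$. Thus $H_t$ has a gap of order $\epsilon$ for $0\le t\le1$, and $I$ can be calculated from $H'$.

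For this, note that a term $\psi(\kappa)\to f(\kappa)\psi(\kappa-Q)$ in $F$, with $f$ smooth, contributes to Eq. (4) the amount

$$
\sum_z\int\frac{d\kappa}{2\pi}\,e^{-i(2\kappa-Q)z}\,{\rm tr}\,[m\tau_zf(\kappa)]=\frac12\sum_{2\kappa\equiv Q}{\rm tr}\,[m\tau_zf(\kappa)] .
$$

For $H'$, only $Q=0$ and $Q=\pm nq$ occur. The $Q=0$ term involves $\kappa=0$ and $\pi$, where $h^0$ is gapped. Each trace there is an integer, and so equals its value at $\epsilon=0$. That value is zero, because $\Omega$ commutes with $h^0$ at these points and reverses $m$.

The terms $Q=\pm nq$ give half the trace of $\tilde MF$ over the block $s=0$. This trace is also an integer, and can be evaluated as $\epsilon\to0$. The bands away from the Fermi level then contribute nothing, since $\tilde M$ exchanges $\pm\kappa_0$. What remains is $K(0)$. In the sector $\tilde M=\mu$, with $\mu=\pm1$, its eigenvalues are

$$
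\epsilon\left(\mu w\pm\sqrt{\xi^2+d^2}\right).
$$

Each copy thus contributes $-{\rm sgn}\,w$ to $I$ if $\xi^2+d^2<w^2$, and zero otherwise. This proves (C).

In particular, there are line nodes for small $\epsilon$ whenever $|w|>d_1,d_2$. If also $d_1d_2\ne0$ and $\nabla_ke\neq0$, then on the scale $\epsilon$ the nodes near $k_*$ converge to the lines

$$
\xi=\pm\sqrt{w^2-d_i^2}. \tag{9}
$$

If no other sheet crosses the column ($p=0$) and $w\neq0$, then (C) can be applied with $D=0$. This gives a normal state gap of order $\epsilon$ with $\nu=\pm1$. By Eq. (5), every odd z state with $\|D\|$ below a constant times $\epsilon$ then has line nodes.

Since $k_z$ is not conserved, it remains to check that these nodes carry as many low energy states as ordinary ones. Let ${\cal N}(E)$ be the number of states per cell with energy in $[-E,E]$. It is proportional to $E^2$ for an ordinary line node and to $E^3$ for a linear point node.

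**(D)** *Suppose some gapped column has $I\neq0$. If $q/2\pi$ has a bounded continued fraction, then ${\cal N}(E)\ge c_0E^2$ for all small $E$, with $c_0>0$. For any irrational $q/2\pi$, this holds along a sequence $E\to0$.*

Let $k_*$ be that column, and let $L$ be a large integer. Below, the $c_i$ are positive constants independent of $L$. Every segment joining a small disk about $k_*$ to one about $-k_*$ meets $Z$. Taking a family of parallel segments shows that the points within $1/L$ of $Z$ have area at least $c_1/L$. For each such point there is a unit vector with $\|H\psi\|\le c_2/L$.

Let $R$ be the range of $H$. Choose a real function $f$ supported on $L-2R$ consecutive layers, with $\sum_zf^2=1$ and increments $O(L^{-3/2})$. Its translates $f_j$ satisfy $\sum_jf_j^2=1$, and

$$
\sum_j\|Hf_j\psi\|^2\le2\|H\psi\|^2+2\sum_j\|[H,f_j]\psi\|^2\le c_3^2/L^2 .
$$

Hence one of the vectors $\varphi=f_j\psi$ is nonzero and obeys $\|H\varphi\|\le(c_3/L)\|\varphi\|$.

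Suppose that the distance from $jq/2\pi$ to the nearest integer is at least $\gamma/L$ for all $0<j<L$. For a bounded continued fraction this holds for every $L$, with a fixed $\gamma>0$. In general it holds with $\gamma=1/2$ when $L$ is the denominator of a convergent.

Translate $\varphi$ by all those $j$ for which $jq$ is within $\pi\gamma/L$ of a multiple of $2\pi$. These $j$ have density $\gamma/L$ and are at least $L$ apart. As $H$ is smooth in $\theta$, each translate obeys the same bound as $\varphi$, with a larger constant $c_4$. The translates have disjoint supports, and so do their images under $H$, so the bound holds on their span. By the minimax principle, the column has at least $\gamma/L$ states per layer with $|E|\le c_4/L$. Integrating over $k$ gives ${\cal N}(c_4/L)\ge c_5/L^2$, which is (D).

As an example, take the Balian-Werthamer state on a simple cubic lattice,

$$
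h^0=-2t(\cos k_x+\cos k_y+\cos\kappa)-\mu_0,\qquad D=\Delta(\sigma_x\sin k_x+\sigma_y\sin k_y+\sigma_z\sin\kappa).
$$

It is fully gapped unless the Fermi surface passes through a time reversal invariant point. A polar displacement wave along $x$ allows the spin-orbit term

$$
2\alpha\sin k_y\cos(\theta+qz)\,\sigma_z ,
$$

which satisfies Eq. (6) with $m=\sigma_z$. Here $p=0$, and for $n=1$ one has $\epsilon w=\alpha\sin k_y$. To leading order in $\alpha$ and $\Delta$, Eq. (9) puts the nodes at

$$
e(k,q/2)^2=\alpha^2\sin^2k_y-\Delta^2\left[\sin^2k_x+\sin^2k_y+\sin^2(q/2)\right].
$$

More nodes appear as $\Delta$ is reduced at fixed $\alpha$. For fixed $k_y$, each spin block of $h$ is an almost Mathieu operator with coupling $|\alpha\sin k_y/t|$, and varying $k_x$ sweeps the Fermi level through its spectrum. The two blocks have the same spectrum and filling. Avila and Jitomirskaya proved that for Diophantine $q/2\pi$ and coupling other than 0 or 1, there is an open gap at the filling $nq/2\pi$ mod 1 for every $n\ne0$ [14]. This $n$ is the one in (B).

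The odd and even labels are each dense. Any such line in $k_x$ along which the filling varies therefore passes through arbitrarily long sequences of gaps of alternating parity. For small enough $\Delta$, Eq. (5) and (B) show that $I$ alternates between 2 and 0 mod 4 along the sequence, so there is a node between each successive pair. The number of separate crossings of the line with $Z$ thus grows without bound as $\Delta\to0$. By the stability of the index, any finite number of these crossings survive small symmetric perturbations, including spin-orbit terms that mix the two blocks.

These results bear on the use of nodes to determine parity. For a periodic nonmagnetic crystal, line nodes rule out a time reversal invariant odd parity state unless the Fermi surface reaches a zone face normal to a screw axis. For a modulated crystal, applying this test to the average structure can give the wrong answer. Under the conditions above, an odd z state has line nodes, and for a bounded continued fraction its entropy is at least of order the temperature squared. This is so even if the average structure is symmorphic and the Fermi surface is a small pocket at the zone center. Only a lower bound on ${\cal N}(E)$ has been proved, and the shape of the nodal set has been found only for weak modulation. Whether a given material falls in this class depends on its superspace group and on the size of its superconducting gap relative to the gap opened by the modulation.
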